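\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\UW}{\operatorname{UW}}
\newcommand{\RW}{\operatorname{RW}}
\newcommand{\W}{\operatorname{W}}
\newcommand{\WR}{\operatorname{WR}}
\newcommand{\LV}{\operatorname{LV}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Optimal width inequalities]{Optimal width inequalities depend only on dimension and orientability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guth's inequalities bound the codimension one Urysohn width of a closed Riemannian manifold in terms of its volume, and in terms of the volumes of its balls. We prove that in each dimension $n\geq3$ the best constants are the same for all orientable manifolds, and the same for all nonorientable ones. The main step is an exact homological formula for the width. It also shows that a nonexpanding map of degree one cannot increase the width.
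\end{abstract}

\maketitle

\section{Introduction}

A Riemannian manifold of small volume is close to a complex of lower dimension. This was conjectured by Gromov and proved by Guth in the form
\begin{equation}\label{global}
\UW(M,g)^n\leq C_n\cdot\Vol(M,g).
\end{equation}
Here $(M,g)$ is any closed Riemannian $n$-manifold. Its \emph{Urysohn width} $\UW(M,g)$ is the infimum of those $w$ for which $M$ maps continuously to an $(n-1)$-dimensional complex with all fibers of diameter at most $w$. Guth obtained \eqref{global} from a local statement (\cite{Guth}, Theorem 0.1): there is an $\varepsilon_n>0$ such that
\begin{equation}\label{local}
V_g(r)<\varepsilon_nr^n\quad\Longrightarrow\quad\UW(M,g)\leq r,
\end{equation}
where $V_g(r)$ is the largest volume of a ball of radius $r$. Extensions to metric spaces, shorter proofs and much better constants were found by Liokumovich, Lishak, Nabutovsky and Rotman \cite{LLNR}, by Papasoglu \cite{Pap}, and by Nabutovsky \cite{Nab}.

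For a fixed manifold $M$, the best constants in \eqref{global} and \eqref{local} are encoded by
\begin{align*}
\WR(M)&:=\sup_g\frac{\UW(M,g)^n}{\Vol(M,g)}\quad\text{and}\\
\LV(M)&:=\inf\{V_g(1)\mid\UW(M,g)\geq1\}.
\end{align*}
How do these numbers depend on $M$? The answer is known for the two classical consequences of \eqref{global}, Gromov's systolic inequality and his filling radius inequality \cite{Gromov}. The optimal systolic constant varies with $M$. It is governed by the image of the fundamental class in the homology of the fundamental group (Babenko \cite{Bab}, Brunnbauer \cite{Br1}). The optimal filling constants, on the other hand, depend only on dimension and orientability when $n\geq3$. This theorem of Brunnbauer \cite{Br2} is the closest earlier result to ours.

We know of no corresponding result for the width. It cannot be obtained by comparing width and filling radius up to a factor, since that loses the optimal constant. There is also a structural difficulty. The filling radius is defined by the vanishing of a homology class, and such vanishing can be pushed forward along maps. The width is defined by maps out of the manifold, and these cannot be pushed forward. Indeed, Urysohn widths can drop drastically on passing to a finite cover \cite{ABG}. Nevertheless we prove the following.

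\begin{thm}\label{main_intro}
Let $M$ and $N$ be connected closed manifolds of dimension $n\geq3$, both orientable or both nonorientable. Then
\[ \WR(M)=\WR(N)\quad\text{and}\quad\LV(M)=\LV(N). \]
\end{thm}

Thus any constant that works in \eqref{global} for all metrics on $S^n$ works for every closed orientable $n$-manifold. Theorem \ref{main} is a more precise statement, which controls balls of all radii at once. It also covers the variant of the width in which fibers are measured by their radius.

The difficulty just described is removed by Theorem \ref{formula}. It says that the width does not change if, instead of slicing $M$ itself, one may slice any cycle that maps to $M$ with degree one. Invariants defined by slicing such cycles appear in work of Nabutovsky, Rotman and Sabourau \cite{NRS}. What we need is that the infimum is \emph{equal} to the Urysohn width. One consequence is a monotonicity statement with no loss in the constant.

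\begin{thm}\label{mono_intro}
Let $f:(N,h)\to(M,g)$ be a nonexpanding map of degree $\pm1$ between connected closed oriented manifolds of dimension $n\geq3$. Then
\[ \UW(M,g)\leq\UW(N,h). \]
\end{thm}

Theorem \ref{main_intro} is then proved as follows. We remove from $M$ a neighborhood of a set of codimension two, chosen so that its boundary has very small area. What remains embeds in $N$. Along the boundary we attach a long and strongly dilated collar, which costs almost no volume. A slicing of $N$ can be cut off inside this collar and turned into a slicing of a degree one cycle over $M$. Hence the width of $N$ is at least that of $M$.

The division of the argument into a comparison step and an extension step follows \cite{Bab,Br1,Br2}. The device of dilating a part of negligible volume until it becomes harmless is taken from the treatment of the filling radius in \cite{Br2}.

Section \ref{invariants} contains the definitions. The homological formula and the collar argument are in section \ref{axioms}, and section \ref{constancy} completes the proof. In the last section we give an application to round spheres and list what remains open. In particular, we do not compute the constants, and our method does not cover surfaces.

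\section{Width invariants}\label{invariants}

All manifolds are smooth, all simplicial complexes are finite, and balls are closed. For a subset $A$ of a metric space $X$, let $U_\delta(A)$ be its open $\delta$-neighborhood. Let $\rad A$ be the infimum of the radii of balls in $X$ that contain $A$.

We treat two notions of size at once. Throughout, $|A|$ stands either for $\diam A$ or for $\rad A$, with $|\emptyset|=0$. In both cases $|A|$ is monotone in $A$, and
\begin{equation}\label{size}
|U_\delta(A)|\leq|A|+2\delta,\qquad|A|\leq\diam A\leq2|A|.
\end{equation}

\begin{defn}
Let $(M,g)$ be a connected closed Riemannian $n$-manifold. Its \emph{width} is
\[ \W(M,g):=\inf_\varphi\,\sup_{y\in P}|\varphi^{-1}(y)|, \]
where $\varphi:M\to P$ runs over the continuous maps to simplicial complexes of dimension at most $n-1$. For $|\cdot|=\diam$ this is $\UW(M,g)$. For $|\cdot|=\rad$ we call it the \emph{radial width} $\RW(M,g)$.
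\end{defn}

We have $0<\W(M,g)\leq\diam(M,g)$, where positivity is Lebesgue's covering theorem. From now on $\WR$ and $\LV$ are defined with $\W$ in place of $\UW$. By \eqref{global} and \eqref{local}, they are finite and positive for either notion of size.

Maps with small fibers can be made simplicial.

\begin{lem}\label{simplicial}
Let $Z$ and $P$ be simplicial complexes and $X$ a metric space. Let $f:Z\to X$ and $\varphi:Z\to P$ be continuous, with $|f(\varphi^{-1}(y))|<w$ for all $y\in P$. Then $P$ has a subdivision such that every simplicial approximation $\varphi'$ of $\varphi$, on any subdivision of $Z$, satisfies
\[ |f(\varphi'^{-1}(\sigma))|<w \]
for all closed simplices $\sigma$ of the subdivided complex $P$.
\end{lem}

\begin{proof}
Given $y$, choose $\delta>0$ with $|f(\varphi^{-1}(y))|+2\delta<w$. Since $Z$ is compact, $y$ has a neighborhood $V$ with $f(\varphi^{-1}(V))\subset U_\delta(f(\varphi^{-1}(y)))$. Thus $|f(\varphi^{-1}(V))|<w$.

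Fix a metric on $P$, and let $\ell$ be a Lebesgue number of the cover by these neighborhoods. Subdivide $P$ into simplices of diameter less than $\ell/3$. The point $\varphi'(x)$ lies in the smallest closed simplex containing $\varphi(x)$. Hence $\varphi(\varphi'^{-1}(\sigma))$ has diameter less than $\ell$, and the claim follows.
\end{proof}

Let $\Or_M$ be the orientation local system of $M$, with fiber $\Z$, and let $[M]\in H_n(M;\Or_M)\cong\Z$ be the fundamental class. Twisted coefficients matter only when $M$ is nonorientable.

\begin{defn}
A \emph{slicing over $M$} consists of
\begin{itemize}
\item a topological space $Z$ and a continuous map $f:Z\to M$,
\item a singular homology class $z\in H_n(Z;f^*\Or_M)$ with $f_*z=[M]$,
\item a continuous map $\varphi:Z\to P$ to a simplicial complex of dimension at most $n-1$.
\end{itemize}
Its \emph{size} is $\sup_{y\in P}|f(\varphi^{-1}(y))|$, measured in $(M,g)$.
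\end{defn}

\section{Comparison and extension for the width}\label{axioms}

We first show that slicings compute the width. The topological input is a version with carriers of the obstruction argument of Hopf and Eilenberg \cite{Eil}.

\begin{lem}\label{realize}
Let $X$ be a finite regular CW complex of dimension $n\geq3$, and let $Q$ be the $(n-1)$-skeleton of the full simplex on a finite set $V$. Suppose that every closed cell $e$ of $X$ is assigned a nonempty set $J(e)\subset V$, with $J(e')\subset J(e)$ whenever $e'\subset e$. Let $Q_e\subset Q$ be the subcomplex spanned by $J(e)$.

If there is an augmentation preserving chain map $T:C_*(X;\Z)\to C_*(Q;\Z)$ with $T(e)\in C_*(Q_e;\Z)$ for all $e$, then there is a continuous map $\psi:X\to Q$ with $\psi(e)\subset Q_e$ for all $e$.
\end{lem}

\begin{proof}
The $k$-skeleton of a simplex is $(k-1)$-connected. Induction on skeleta therefore gives a cellular map $\psi:X^{(n-1)}\to Q$ with $\psi(e)\subset Q_e$.

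Each $Q_e$ has vanishing reduced homology in degrees at most $n-2$. A second induction gives homomorphisms $D:C_k(X)\to C_{k+1}(Q)$ for $k\leq n-2$, with $D(e)\in C_*(Q_e)$ and
\[ \partial D+D\partial=T-\psi_\#\quad\text{in degrees at most }n-2. \]
For an $(n-1)$-cell $e$, the chain
\[ c_e:=T(e)-\psi_\#(e)-D\partial e \]
is then an $(n-1)$-cycle in $Q_e$.

Since $n\geq3$, the Hurewicz theorem identifies $\pi_{n-1}(Q_e)$ with $H_{n-1}(Q_e)$. As $\dim Q_e\leq n-1$, this is the group of $(n-1)$-cycles of $Q_e$. Change $\psi$ in the interior of each $(n-1)$-cell $e$ by adding a sphere in $Q_e$ that represents $c_e$. Afterwards $\psi_\#=T-D\partial$ in degree $n-1$.

For an $n$-cell $e$ we now have
\[ \psi_\#(\partial e)=T(\partial e)=\partial T(e)=0, \]
because $C_n(Q)=0$. So $\psi$ maps the boundary sphere of $e$ into $Q_e$ by a null-homologous map. By the Hurewicz theorem this map is null-homotopic in $Q_e$, and $\psi$ extends over $e$ as required.
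\end{proof}

\begin{thm}[Homological formula]\label{formula}
Let $(M,g)$ be a connected closed Riemannian manifold of dimension $n\geq3$. Then $\W(M,g)$ is the infimum of the sizes of the slicings over $M$.
\end{thm}

\begin{proof}
Taking $Z=M$ and $f=\mathrm{id}$ shows that the infimum is at most $\W(M,g)$. Conversely, let $(Z,f,z,\varphi)$ be a slicing of size less than $w$, and let $\delta>0$. We will show that $\W(M,g)\leq w+6\delta$.

Every singular homology class is the image of a class on a finite simplicial complex. Passing to such a complex does not increase the size, so we may assume that $Z$ is one. Choose a smooth triangulation $K$ of $M$ with simplices of diameter less than $\delta$, and subdivide $P$ as in Lemma \ref{simplicial}. On a sufficiently fine subdivision of $Z$ there are simplicial approximations
\[ f':Z\to K\quad\text{and}\quad\varphi':Z\to P \]
of $f$ and $\varphi$. The map $f'$ is homotopic and $\delta$-close to $f$. We may thus represent $z$ by a simplicial cycle with coefficients in $f'^*\Or_M$, again denoted by $z$. Since $K$ has no $(n+1)$-simplices, $f'_\#z$ is exactly the fundamental cycle of $K$.

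Let $X$ be the cell decomposition of $M$ dual to $K$, and write $s^*$ for the closed cell dual to the simplex $s$. Poincar\'e duality on the chain level is an isomorphism
\[ C_{n-k}(X;\Z)\cong C^k(K;\Or_M), \]
which sends $s^*$ to an elementary cochain $\alpha_s$ supported on $s$. It commutes with the differentials up to signs that depend only on the degree. For $k=n$ it turns the augmentation into evaluation on the fundamental cycle.

Order the vertices of $Z$, so that the simplicial cap product is defined, and put
\[ T(s^*):=\pm\,\varphi'_\#\bigl(f'^\#\alpha_s\cap z\bigr)\in C_*(P;\Z). \]
The coefficients are untwisted because $\Or_M\otimes\Or_M=\Z$. Since $z$ is a cycle, the signs can be chosen, depending only on the degree, so that $T$ is a chain map. For an $n$-simplex $s$ we have
\[ \langle f'^\#\alpha_s,z\rangle=\langle\alpha_s,f'_\#z\rangle=1, \]
so we may also arrange that $T$ preserves the augmentation.

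Let $V$ be the vertex set of $P$ and let $Q$ be as in Lemma \ref{realize}. Then $P\subset Q$. Define
\[ J(s^*):=\{\varphi'(u)\mid u\text{ is a vertex of a simplex }\tau\text{ of }Z\text{ with }f'(\tau)\supset s\}. \]
This set is nonempty because $f'_\#z$ involves every $n$-simplex of $K$. It is monotone in $s^*$ because duality reverses inclusions. The chain $f'^\#\alpha_s\cap z$ is a combination of faces of simplices $\tau$ with $f'(\tau)\supset s$, so $T(s^*)$ lies in $Q_{s^*}$. Lemma \ref{realize} now gives a map $\psi:M\to Q$ with $\psi(s^*)\subset Q_{s^*}$ for all $s$.

It remains to estimate the fibers of $\psi$. Let $y\in Q$, and fix a vertex $v$ of the smallest simplex containing $y$. Let $x\in\psi^{-1}(y)$, say $x\in s^*$. Then $y\in Q_{s^*}$, and therefore $v\in J(s^*)$. So there are a simplex $\tau$ with $f'(\tau)\supset s$ and a vertex $u$ of $\tau$ with $\varphi'(u)=v$. Each of the points $x$ and $f'(u)$ lies in a simplex of $K$ that contains $s$. Hence $d(x,f'(u))<2\delta$ and $d(x,f(u))<3\delta$. This proves
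\[ \psi^{-1}(y)\subset U_{3\delta}\bigl(f(\varphi'^{-1}(v))\bigr). \]
By Lemma \ref{simplicial} and \eqref{size}, the right-hand side has size at most $w+6\delta$.
\end{proof}

The following corollary contains Theorem \ref{mono_intro}.

\begin{cor}[Comparison]\label{comparison}
Let $f_i:(N_i,h_i)\to(M,g)$, $i=1,\dots,m$, be nonexpanding maps between connected closed oriented manifolds of dimension $n\geq3$. If the greatest common divisor of their degrees is one, then
\[ \W(M,g)\leq\max_i\W(N_i,h_i). \]
\end{cor}

\begin{proof}
Choose integers $a_i$ with $\sum a_i\deg f_i=1$, and let $Z=\bigsqcup N_i$ and $z=\sum a_i[N_i]$. Any maps $\varphi_i:N_i\to P_i$ to complexes of dimension at most $n-1$ combine to a slicing over $M$ with target $\bigsqcup P_i$. Nonexpanding maps do not increase diameters or radii, so Theorem \ref{formula} applies.
\end{proof}

For the main theorem we must compare $M$ with a manifold $N$ that may admit no map of nonzero degree to $M$. We will only have a map defined on part of $N$.

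\begin{defn}\label{extension}
Let $H\subset(M,g)$ be a compact $n$-dimensional submanifold with boundary, and let $\lambda\geq1$. A \emph{$\lambda$-extension of $H$} is a connected closed Riemannian $n$-manifold $(N,h)$, together with an embedding $H\subset N$ and an exterior collar $C=\partial H\times[0,1]\subset N$ attached along $\partial H\times\{0\}$, such that
\[ h\geq g\ \text{ on }H\qquad\text{and}\qquad h\geq\lambda^2\bigl(dt^2+g|_{\partial H}\bigr)\ \text{ on }C. \]
\end{defn}

\begin{prop}[Extension]\label{ext}
Let $(M,g)$ be a connected closed Riemannian manifold of dimension $n\geq3$, and let $x_0\in M$ and $\rho>0$. There is a number $\lambda\geq\max(1,10\diam(M,g))$, depending only on $(M,g)$ and $\rho$, with the following property. If $H$ contains the ball $B(x_0,\rho)$ in its interior and $(N,h)$ is a $\lambda$-extension of $H$, then
\[ \W(N,h)\geq\W(M,g). \]
\end{prop}

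It is essential that $\lambda$ does not depend on $H$.

\begin{proof}
Put $D:=\diam(M,g)$ and $\eta:=2D/\lambda$. Choose $\lambda\geq1$ so large that
\[ \eta<\min\bigl(1/5,\ \rho,\ \W(M,g)/2\bigr). \]
We also require $\eta$ to be so small that balls of radius $10\eta$ in $M$ are strongly convex and admit Riemannian centers of mass \cite{Kar}. Thus a finite weighted set in a ball of radius $\eta$ has a center of mass, which lies in that ball and depends continuously on the weights.

Extend the collar coordinate to a function $t:N\to[0,1]$ by setting $t=0$ on $H$ and $t=1$ outside $H\cup C$. Let $p:H\cup C\to M$ be the inclusion on $H$ and the projection to $\partial H$ on $C$. Definition \ref{extension} gives:
\begin{itemize}
\item[(a)] $t$ is $\lambda^{-1}$-Lipschitz;
\item[(b)] $p$ does not increase the length of paths in $H\cup C$;
\item[(c)] $p$ multiplies the length of paths in $C$ by at most $\lambda^{-1}$.
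\end{itemize}

Suppose that $\W(N,h)<\W(M,g)$, and choose $w$ with
\[ \max\bigl(\W(N,h),2\eta\bigr)<w<\W(M,g)\leq D. \]
By Lemma \ref{simplicial} there are a triangulation of $N$ and a simplicial map $\varphi:N\to P$, with $\dim P\leq n-1$, such that $|\varphi^{-1}(\sigma)|<w$ for every closed simplex $\sigma$. Replacing $P$ by the image, we may assume that $\varphi$ is surjective. Each set $\varphi^{-1}(\sigma)$ has diameter less than $2D$, so by (a) the function $t$ varies by less than $\eta$ on it. We will construct a slicing over $M$ of size at most $w$, contradicting Theorem \ref{formula}.

\emph{Cutting inside the collar.} Let $P_-$ consist of the closed simplices $\sigma$ such that $t\leq1/2$ on all of $\varphi^{-1}(\sigma)$. This is a subcomplex. Let $P_+$ be the subcomplex generated by the other simplices, and put $P_0:=P_-\cap P_+$. Every simplex of $P_0$ is a proper face of a simplex outside $P_-$. Hence
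\begin{equation}\label{dimP0}
\dim P_0\leq n-2.
\end{equation}
Let $N_-$, $N_+$ and $N_0$ be the preimages of these three subcomplexes. Then $N=N_-\cup N_+$ and $N_0=N_-\cap N_+$. Moreover, $t\leq1/2$ on $N_-$ and $t>1/2-\eta$ on $N_+$. In particular, $p$ is defined on $N_-$, and $H$ is disjoint from $N_+$.

Let $\sigma$ be a simplex of $P_0$. By (a), a shortest path between two points of $\varphi^{-1}(\sigma)$ stays in $C$. So (c) yields
\[ \diam p(\varphi^{-1}(\sigma))\leq\eta. \]
For each vertex $v$ of $P_0$, choose a point $q(v)\in p(\varphi^{-1}(v))$. Extend to a continuous map $q:P_0\to M$ by taking centers of mass, with the barycentric coordinates as weights. If $x\in N_0$ and $\sigma$ is the smallest simplex containing $\varphi(x)$, then $q$ maps the vertices of $\sigma$ into $B(p(x),\eta)$. Therefore
\begin{equation}\label{close}
d\bigl(p(x),q(\varphi(x))\bigr)\leq\eta\qquad\text{for all }x\in N_0.
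\end{equation}

\emph{The slicing.} Let $Y$ be the mapping cylinder of $\varphi:N_0\to P_0$, and let
\[ Z:=N_-\cup_{N_0}Y. \]
The map $\varphi$ and the projection $Y\to P_0$ define $\bar\varphi:Z\to P_-$. Define $f:Z\to M$ to be $p$ on $N_-$ and $q$ on $P_0$. On the segment of $Y$ that starts at $x\in N_0$, let $f$ be the shortest geodesic from $p(x)$ to $q(\varphi(x))$. This is continuous by \eqref{close}.

The manifold $H\cup C$ deformation retracts to $H$, which has codimension zero in both $M$ and $N$. Thus $\Or_N=p^*\Or_M$ over $H\cup C$. The class $[N]$ determines an element of
\[ H_n(N,N_+;\Or_N)\cong H_n(N_-,N_0;p^*\Or_M)\cong H_n(Z,Y;f^*\Or_M). \]
The space $Y$ is homotopy equivalent to $P_0$. By \eqref{dimP0}, its homology with any local coefficients vanishes in degrees $n-1$ and $n$. Our element therefore comes from a unique class $z\in H_n(Z;f^*\Or_M)$.

The map $f$ sends $Z\setminus H$ to points within distance $\eta<\rho$ of $\partial H$. Hence $f^{-1}(x_0)=\{x_0\}$. Near this point $f$ is the identity, and $z$ restricts to the local fundamental class. Consequently $f_*z=[M]$, and $(Z,f,z,\bar\varphi)$ is a slicing over $M$.

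\emph{Its size.} If $y\in P_0$, then $f(\bar\varphi^{-1}(y))\subset B(q(y),\eta)$ by \eqref{close}. This set has size at most $2\eta<w$.

If $y\in P_-\setminus P_0$, then $f(\bar\varphi^{-1}(y))=p(\varphi^{-1}(y))$. By (a), every path of length at most $w$ that meets $N_-$ stays in $H\cup C$. In the case of the diameter, apply (b) to shortest paths between points of $\varphi^{-1}(y)$. In the case of the radius, apply it to shortest paths from the center of a ball of radius $w$ containing $\varphi^{-1}(y)$ to the points of this fiber. In both cases $|p(\varphi^{-1}(y))|\leq w$.

So the slicing has size at most $w<\W(M,g)$, which is the desired contradiction.
\end{proof}

\section{Constancy of the width ratios}\label{constancy}

We can now prove the precise form of the main theorem.

\begin{thm}\label{main}
Let $M$ and $N$ be connected closed manifolds of dimension $n\geq3$. Suppose that $M$ is orientable or that $N$ is nonorientable. Then for every metric $g$ on $M$ and every $\varepsilon>0$ there is a smooth metric $h$ on $N$ such that
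\[ \W(N,h)\geq\W(M,g)\qquad\text{and}\qquad V_h(r)\leq V_g(r)+\varepsilon\quad\text{for all }r>0. \]
In particular,
\[ \WR(M)\leq\WR(N)\qquad\text{and}\qquad\LV(M)\geq\LV(N). \]
\end{thm}

If $M$ and $N$ are both orientable or both nonorientable, the theorem applies in both directions and gives Theorem \ref{main_intro}. The topology of $N$ enters only through the next lemma.

\begin{lem}\label{piece}
Let $(M,g)$ and $N$ be as in Theorem \ref{main}. There are $x_0\in M$ and $\rho>0$ such that for every $\delta>0$ there is a compact $n$-dimensional submanifold $H\subset M$ with the following properties:
\begin{itemize}
\item[(i)] $H$ contains $B(x_0,\rho)$ in its interior;
\item[(ii)] $\Vol_{n-1}(\partial H)<\delta$;
\item[(iii)] $H$ embeds smoothly in $N$.
\end{itemize}
\end{lem}

\begin{proof}
Choose a self-indexing Morse function $F$ on $M$ with a single local minimum $x_0$, see \cite{Mil}. The sublevel set $B:=\{F\leq3/2\}$ is a disc with $1$-handles. It is thus a disc or a boundary connected sum of $D^{n-1}$-bundles over the circle, and these bundles are all trivial if $M$ is orientable.

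We claim that $B$ embeds in $N$. Since $n\geq3$, general position provides any finite number of disjoint embedded circles in $N$. Each of them can be chosen to preserve orientation or, if $N$ is nonorientable, to reverse it. Their tubular neighborhoods realize the summands of $B$. The complement of these neighborhoods is connected, and joining them by disjoint thickened arcs gives a copy of $B$.

Let $\Phi_s$ be the negative gradient flow of $F$. Let $\Sigma$ be the set of points whose trajectories never enter $\{F<3/2\}$. It is compact and does not contain $x_0$. It is the union of the stable manifolds of the critical points of index at least two. These have dimension at most $n-2$, so $\Sigma$ has $(n-1)$-dimensional Hausdorff measure zero. Every compact subset of $M\setminus\Sigma$ is carried into the interior of $B$ by $\Phi_s$ for large $s$. Hence every compact $H\subset M\setminus\Sigma$ satisfies (iii).

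Choose $\rho$ such that $B(x_0,2\rho)$ misses $\Sigma$. Cover $\Sigma$ by finitely many balls $B(x_i,r_i)$ with $x_i\in\Sigma$ and $r_i<\rho/4$, and with $\sum r_i^{n-1}$ as small as we wish. Take smooth functions $u_i\geq0$ that equal one on $B(x_i,r_i)$, are supported in $B(x_i,2r_i)$, and satisfy $|\nabla u_i|\leq2/r_i$. For $u:=\sum u_i$ we get
\[ \int_M|\nabla u|\leq c(M,g)\sum_ir_i^{n-1}<\delta, \]
provided the sum is small enough. By the coarea formula and Sard's theorem, $u$ has a regular value $a\in(0,1)$ with $\Vol_{n-1}(u^{-1}(a))<\delta$. The submanifold $H:=\{u\leq a\}$ misses $\Sigma$ and satisfies (i) and (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $x_0$ and $\rho$ from Lemma \ref{piece}, and then $\lambda$ from Proposition \ref{ext}. Next choose $\delta$ with $\lambda^n\delta<\varepsilon/2$, and let $H$ be given by Lemma \ref{piece}. Embed $H$ in $N$ and choose an exterior collar $C=\partial H\times[0,1]$.

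Extend the metrics $g|_H$ and $\lambda^2(dt^2+g|_{\partial H})$ to smooth metrics $g_1$ and $g_2$ on $N$. Put
\[ h:=\chi_1g_1+\chi_2g_2+\kappa^2g_1, \]
where $\kappa>0$, and $\chi_1,\chi_2:N\to[0,1]$ are smooth functions equal to one on $H$ and on $C$, respectively. Then $(N,h)$ is a $\lambda$-extension of $H$, so
\[ \W(N,h)\geq\W(M,g) \]
by Proposition \ref{ext}.

Let $\kappa$ tend to zero, and let the supports of $\chi_1$ and $\chi_2$ shrink to $H$ and $C$. By dominated convergence, $\Vol(N,h)$ tends to $\Vol(H,g)+\lambda^n\Vol_{n-1}(\partial H)$. We may therefore assume that $\Vol(N,h)<\Vol(H,g)+\varepsilon$. Since $h\geq g$ on $H$, it follows that
\begin{equation}\label{excess}
\Vol(A,h)\leq\Vol(A\cap H,g)+\varepsilon
\end{equation}
for every measurable set $A\subset N$.

Now let $A$ be a ball in $(N,h)$ with center $x$ and radius $r$. If $r\geq\diam(M,g)$, then $V_g(r)=\Vol(M,g)$, and \eqref{excess} gives $\Vol(A,h)\leq V_g(r)+\varepsilon$. The same bound is immediate if $A$ misses $H$.

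In the remaining case we use $\lambda\geq10\diam(M,g)$. By property (a) in the proof of Proposition \ref{ext}, shortest paths from $x$ to points of $A\cap H$ stay in $H\cup C$. By property (b), $A\cap H$ is then contained in the ball $B(p(x),r)$ of $M$. So \eqref{excess} again gives $\Vol(A,h)\leq V_g(r)+\varepsilon$.

This proves the first assertion. Taking $r=1$ and letting $\varepsilon\to0$ yields the inequality for $\LV$. Taking $r$ larger than both diameters yields the inequality for $\WR$.
\end{proof}

\section{Remarks and questions}

For each notion of size and each $n\geq3$, there remain two global and two local constants. By Theorem \ref{main} they satisfy
\[ \WR^{or}(n)\leq\WR^{non\text{-}or}(n)\qquad\text{and}\qquad\LV^{or}(n)\geq\LV^{non\text{-}or}(n). \]
We do not know whether these inequalities are strict, and we do not know any of the values.

Although the orientable constants are those of the sphere, they need not come from the round metric. Theorem \ref{main} transfers good metrics from other manifolds to the sphere, as in the following example.

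\begin{cor}
Let $n\geq3$ be odd, and let $g_0$ be the round metric. Then
\[ \sup_h\frac{\RW(S^n,h)^n}{\Vol(S^n,h)}\ \geq\ 2\cdot\frac{\RW(S^n,g_0)^n}{\Vol(S^n,g_0)}. \]
\end{cor}

\begin{proof}
Normalize the curvature to be one. Every fiber of a height function on $S^n$ lies in a closed hemisphere, so $\RW(S^n,g_0)\leq\pi/2$.

On the other hand, $\RW(\mathbb{R}P^n,g_0)\geq\pi/2$ by the standard cup length argument. Indeed, suppose that $\varphi:\mathbb{R}P^n\to P$, with $\dim P\leq n-1$, has all fibers of radius less than $\pi/2$. After subdividing $P$, the preimage of each open vertex star lies in a ball of radius less than $\pi/2$, and such a ball is contractible. Subdivide once more barycentrically, and group the open stars of the barycenters by the dimension of the corresponding simplex. Stars in the same group are disjoint. Taking preimages, we cover $\mathbb{R}P^n$ by $n$ open sets on each of which the generator of $H^1(\mathbb{R}P^n;\Z_2)$ vanishes. This is impossible, since its $n$-th power is nonzero.

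As $\mathbb{R}P^n$ is orientable and has half the volume of $S^n$, the claim follows from Theorem \ref{main}.
\end{proof}

We do not know whether the round sphere is extremal for the diameter version of the width.

The assumption $n\geq3$ was used twice. In Lemma \ref{realize} the complexes $Q_e$ must be simply connected, whereas for $n=2$ they are graphs. In Lemma \ref{piece} the complement of a set of codimension two must embed in $N$, whereas a punctured torus does not embed in the two-sphere. Whether the optimal constants for surfaces depend on the genus is left open.

\end{document}
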